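\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\Pol}{\mathcal P}
\newcommand{\kk}{\mathbf k}
\newcommand{\down}{^{\downarrow}}

\title[All but nine points of bounded multiplicity]{Linear systems in $\mathbb{P}^2$ with all but nine base points of bounded multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a Cremona reduced linear system of plane curves with nine general base points of arbitrary multiplicity, and any number of further general base points of multiplicity at most $M$. We show that it has the expected dimension whenever the first nine points leave at least $800(M+1)^2\log_2(16M)$ independent forms. Hence, for every $M$, the Harbourne--Hirschowitz conjecture holds for all but finitely many such systems. The proof combines a game on Young diagrams with a degeneration of a hyperelliptic curve, and uses no computer.
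\end{abstract}

\maketitle

\section{Introduction}

This paper is about the conditions imposed on complex plane curves by general multiple points, when all but nine of the multiplicities are bounded.

Let $\LL=\LL_d(m_1,\ldots,m_r)$ be the system of curves of degree $d$ with multiplicity at least $m_i$ at general points $p_i\in\PP^2$, where $m_1\geq\cdots\geq m_r\geq1$. We split the count of conditions into two parts,
\[
 N=\binom{d+2}{2}-\sum_{i\leq 9}\binom{m_i+1}{2},
 \qquad T=\sum_{i\geq10}\binom{m_i+1}{2}.
\]
The system is \emph{non-special} if $\dim\LL=\max\{N-T,0\}-1$. It is \emph{standard}, or Cremona reduced, if $d\geq m_1+m_2+m_3$. Quadratic transformations and the removal of fixed $(-1)$-curves turn any non-empty system into a standard one, without increasing any $m_i$. The conjecture of Harbourne, Gimigliano and Hirschowitz \cite{Ha,Gi,Hi}, that multiple $(-1)$-curves are the only cause of speciality, therefore takes the following form.

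\begin{conjecture}[Harbourne--Hirschowitz]
Every standard system is non-special.
\end{conjecture}

This is classical for $r\leq9$ \cite{Na,Ha}, and hence also when $m_{10}=1$. For mixed multiplicities it was proved when $m_1\leq4$ by Mignon \cite{Mi}, when $m_1\leq7$ by Yang \cite{Ya}, and when $m_1\leq11$ by Dumnicki and Jarnicki \cite{DJ}. Dumnicki treated equal multiplicities up to $42$ \cite{D1}, and one arbitrary point together with equal multiplicities up to $10$ \cite{D2}. The last four results depend on computer calculations. Alexander and Hirschowitz \cite{AH} showed that points of bounded multiplicity impose independent conditions on high multiples of a fixed ample divisor, with a threshold that depends on the divisor. Nagata's conjecture, the best known consequence of the conjecture above, was recently proved by OpenAI \cite{OAI}; see also \cite{Te}.

We use two techniques. The first is a game in which pieces are removed from a Young diagram and the rows are sorted again. It is a form of Yang's checker game \cite{Ya} and of the reduction method of \cite{DJ}. Those games can get stuck near the end, and the remaining cases must then be checked separately. We show that the game is always won if one also has a logarithmic number of thin wedges to play, with slopes $1/2,1/4,1/8,\ldots$.

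Multiple points do not provide such wedges, and the second technique creates them. We specialize the points toward a hyperelliptic curve and let the curve break into two rational components, its nodes forming at different speeds. The problem splits in two, and each node contributes a wedge to one half. Splitting a system by a degeneration and a twist is the method of Ciliberto and Miranda \cite{CM}, and the dependence of limit series on the speeds of the nodes was studied by Esteves and Medeiros \cite{EM}. The idea of passing to the normal bundle of a curve of positive genus, and then degenerating that curve to obtain an adjustable real slope, comes from \cite{OAI}.

\begin{theorem}\label{th:main}
Let $M\geq2$ and $B=800(M+1)^2\log_2(16M)$. Let $\LL_d(m_1,\ldots,m_r)$ be a standard system with $m_i\leq M$ for all $i\geq10$. Then it is non-special as soon as one of the following holds:
\[
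 \textup{(a)}\ N\geq B,\qquad \textup{(b)}\ d\geq3B,\qquad \textup{(c)}\ T\geq 2B.
\]
In particular, for each $M$, all but finitely many standard systems with at most nine points of multiplicity greater than $M$ are non-special.
\end{theorem}

Nothing beyond standardness is assumed of $m_1,\ldots,m_9$. The theorem applies when $d=m_1+m_2+m_3$, and even when $d-m_1=2m_{10}$, the least value possible. By (c), a standard system with $n$ points of multiplicity $M$ and one arbitrary point is non-special for $n\geq5000\log_2(16M)$. By (a), if all multiplicities are at most $M$, the conjecture holds for
\[
 d\geq41(M+1)\sqrt{\log_2(16M)}.
\]
In comparison, the induction of \cite{Ya} starts at a degree quadratic in $M$, and assumes the conjecture in all lower degrees.

We do not prove the full conjecture. For each $M$ a finite set of systems is left undecided, so in low degree the computations of \cite{Ya,DJ} are not superseded.

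\section{A game on Young diagrams}\label{sec:game}

For a finite sequence $\lambda$, let $\lambda\down$ be its non-increasing rearrangement. Its \emph{spread} is its largest entry minus its smallest. For a list $\kk=(k_1,k_2,\ldots)$ of multiplicities, put $|\kk|=\sum\binom{k_i+1}{2}$.

\subsection{Combinatorics of the game}\label{sec:comb}

Fix a number of rows $h$. A \emph{position} is a non-increasing sequence of integers $\lambda=(\lambda_0,\ldots,\lambda_{h-1})$, possibly negative. A \emph{piece} is a non-increasing sequence $\mu$ of $h$ non-negative integers with $\mu_j-\mu_{j+1}\leq1$. Playing $\mu$ replaces $\lambda$ by $(\lambda-\mu)\down$. The game is \emph{won} when no entry is positive. We use two kinds of pieces:
\begin{itemize}
\item the \emph{triangle} of size $k\leq h$, which is $(k,k-1,\ldots,1,0,\ldots,0)$;
\item the \emph{wedge} of slope $\theta\in(0,1)$, whose $j$th entry is $\lfloor\theta(h-j)\rfloor$.
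\end{itemize}

Let $m\geq2$ and $K$ be integers with $m+1\leq h\leq2^K$. Put $g=3K-2$ and $p=\lfloor h/2\rfloor$. Let $\nu^1,\ldots,\nu^g$ be the wedges of slopes
\begin{equation}\label{eq:slopes}
 \theta_i=2^{-i}\quad(1\leq i\leq K),\qquad
 \theta_i=\frac1{h-p+1}\quad(K<i\leq g).
\end{equation}
Each of the last $2K-2$ wedges consists of $p$ ones followed by zeros.

\begin{proposition}\label{pr:game}
Let $n=(n_0,\ldots,n_{h-1})$ be integers with $n_{h-1}\geq0$ and $n_j-n_{j+1}\geq g$, and put $\alpha=n+\nu^1+\cdots+\nu^g$. Let $\kk$ be a list of multiplicities at most $m$ with
\begin{equation}\label{eq:hyp}
 |\kk|\geq\sum_j n_j,\qquad |\kk|\geq(m+1)(\alpha_0-\alpha_{m-1}).
\end{equation}
Starting from $\alpha$, the game is won by playing the triangles of sizes $k_i$ and then $\nu^1,\ldots,\nu^g$.
\end{proposition}

\begin{proof}
At any stage after the triangles, let $e$ be $n$ plus the sum of the wedges not yet played. It is decreasing and non-negative. Call the current position $\lambda$ \emph{$(s,c)$-flat} if it splits into a non-empty \emph{head} $\lambda_0,\ldots,\lambda_{q-1}$ and a possibly empty \emph{tail} such that:
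\begin{itemize}
\item for $j\geq q$ we have $\lambda_j=e_j<\lambda_{q-1}$;
\item there are real numbers $\phi_0,\ldots,\phi_{q-1}$ with $0\leq\phi_j-\phi_{j+1}\leq s$ and $|\lambda_j-\phi_j|\leq c/2$.
\end{itemize}

\smallskip
\textsc{Step 1.} \emph{After the triangles, the position is $(1,0)$-flat.}

Say that $\lambda$ has a gap at $q$ if $\lambda_{q-1}-\lambda_q\geq2$. The unsorted sequence $\lambda-\mu$ rises by at most $1$ from each entry to the next, so it cannot climb past an integer which it omits. Therefore, if $(\lambda-\mu)\down$ has a gap at $q$, the sorting permutes the first $q$ rows among themselves. Since $\mu$ is non-increasing, $\lambda$ then had a gap at $q$ as well. So if the position $\lambda$ reached after all the triangles has a gap at $q$, the first $q$ rows have never been mixed with the others.

Suppose this happens with $q<m$. A triangle of size at most $m$ takes at most the fraction
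\[
 f=\frac{(m-q)(m-q+1)}{m(m+1)}
\]
of its boxes from the rows $j\geq q$. Average over the first $q$ rows, and then over the rows which started in places $q,\ldots,m-1$. This gives
\[
 \lambda_{q-1}\leq\alpha_0-\frac{(1-f)|\kk|}{q},\qquad
 \lambda_q\geq\alpha_{m-1}-\frac{f|\kk|}{m-q}.
\]
As $\frac{1-f}{q}-\frac{f}{m-q}=\frac1{m+1}$, hypothesis \eqref{eq:hyp} gives $\lambda_{q-1}\leq\lambda_q$, a contradiction.

Hence the first gap, if there is one, is at some $q\geq m$. No triangle has touched the rows $j\geq q$, so $\lambda_j=\alpha_j=e_j$ there. Take these rows as the tail, and take $\phi_j=\lambda_j$ on the head.

\smallskip
\textsc{Step 2.} \emph{If $\lambda$ is $(2\theta,c)$-flat and the next wedge $\nu$ has slope $\theta$, the new position is $(\theta,c+1)$-flat.}

For $j<q$ put $\psi_j=\phi_j-\theta(h-j)+\frac12$. Then
\[
 |\lambda_j-\nu_j-\psi_j|\leq\frac{c+1}{2},\qquad|\psi_j-\psi_{j+1}|\leq\theta.
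\]
In particular, consecutive entries of $\psi\down$ differ by at most $\theta$.

The tail entries become the new $e_j$, and they are at most $\lambda_{q-1}-\nu_{q-1}$. Move into the head those which are at least the smallest new head entry. Each of them lies between two head entries, so it is within $(c+1)/2$ of a number in $[\min\psi,\max\psi]$, and we add that number to the list $\psi$. The other tail entries keep their places. Sorting two lists does not increase the largest difference between corresponding entries, which proves the claim.

After $\nu^1,\ldots,\nu^K$ the position is therefore $(2^{-K},K)$-flat. The spread of the head is at most $(h-1)2^{-K}+K<K+1$, and so at most $K$.

\smallskip
\textsc{Step 3.} \emph{The last $2K-2$ wedges win.}

The sum of all the entries is now at most $(2K-2)p$, by \eqref{eq:hyp}. A tail with two or more entries would give $\lambda_{h-2}\geq g$ and $\lambda_{h-1}\geq0$, and hence a sum of at least $(h-1)g$, which is too large. So the tail has at most one entry, and $2p-1\leq q\leq2p+1$.

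Each remaining move lowers the $p$ largest entries by one. The tail entry, if present, stays equal to $n_{h-1}$, and we move it into the head when the minimum of the head comes down to it. A head of spread at most $1$ keeps this property.

Suppose the spread of the head is at least $2$. Let $u$ be the number of its entries equal to the maximum, and $v$ the number greater than the minimum, so that $1\leq u\leq v\leq q-1$. There are three cases.
\begin{itemize}
\item If $u\leq p\leq v$, the move lowers the spread by one.
\item If $u>p$, the move keeps the spread and replaces $(u,v)$ by $(u-p,v)$.
\item If $v<p$, the move keeps the spread and replaces $(u,v)$ by $(u,q-p+v)$.
\end{itemize}
Because $2p-1\leq q\leq2p+1$, each of the last two cases leads to the first. Absorbing the tail entry changes neither $u$, nor $v$, nor the spread. Thus the spread drops at least once in every two moves, and at the end it is at most $1$.

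The final sum of the entries is $\sum n_j-|\kk|\leq0$. A non-empty tail would make this sum positive. So any two entries differ by at most $1$, and none is positive.
\end{proof}

\subsection{Algebra of the game}

Let $V$ be a finite-dimensional space of holomorphic functions, or of sections of a line bundle, on a connected complex surface. A list $\kk$ \emph{kills} $V$ if, for some points $p_i$, no non-zero element of $V$ has multiplicity at least $k_i$ at every $p_i$.

This says that a matrix depending holomorphically on the points is injective, so it then holds for general points. We may therefore shrink the surface, change coordinates, or multiply $V$ by a nowhere vanishing function. Also, if bases of spaces $V_t$ converge locally uniformly to a basis of $V_0$, a list which kills $V_0$ kills $V_t$ for small $t$. We write $V\rightsquigarrow W$ if $\dim V=\dim W$ and every list which kills $W$ kills $V$.

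Let $\Pol_a$ be the space of polynomials in $x$ of degree less than $a$, which is zero for $a\leq0$. For a finite sequence $\ell$ of integers put
\[
 V(\ell)=\bigoplus_{j\geq0}y^j\,\Pol_{\ell_j}.
\]
Call a non-increasing sequence $\ell$ of non-negative integers \emph{$\sigma$-steep} if $\ell_{j-1}-\ell_j\geq\sigma$ whenever $j\geq1$ and $\ell_j>0$. The next lemma collects the slides that we need; compare \cite[Section~2]{Ya}.

\begin{lemma}\label{le:slide}
\begin{enumerate}
\item Let $C$ be a smooth connected curve on the surface. Let $V_j\subseteq V$ consist of the elements vanishing to order at least $j$ along $C$, and put $\ell_j=\dim V_j/V_{j+1}$. Then $V\rightsquigarrow V(\ell)$.
\item $V(\ell)\rightsquigarrow V(\ell\down)$.
\item Let $\ell$ be non-increasing and non-negative, with at most $R$ non-zero entries, and let $\sigma\geq1$ be an integer. Then $V(\ell)\rightsquigarrow V(\ell')$ for a $\sigma$-steep $\ell'$ with at most $R$ non-zero entries, such that $\ell'_0\leq\ell_0+\sigma R$ and $\ell'_j\geq\ell_j-\sigma j$ for all $j$.
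\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take local coordinates with $C=\{y=0\}$. Rescaling $y$ gives $V\rightsquigarrow\bigoplus y^jU_j$, where $U_j$ is a space of functions of $x$ of dimension $\ell_j$. Put the origin at a point where the Wronskians of all the non-zero $U_j$ do not vanish. Then $U_j$ has a basis with vanishing orders $0,\ldots,\ell_j-1$, and rescaling $x$ gives $V(\ell)$ in the limit.

(2) Apply (1) to the line $x=0$, with the roles of $x$ and $y$ exchanged.

(3) Substitute $x^\sigma y$ for $y$. The number of monomials of degree $w$ in $x$ becomes
\[
 c(w)=\#\{j:\sigma j\leq w<\sigma j+\ell_j\}.
\]
Apply (1) to $x=0$ as in (2), and then to $y=0$. We reach $V(\ell')$ with $\ell'_j=\#\{w:c(w)>j\}$. We have $c\leq R$ everywhere, $c(w)=0$ for $w\geq\ell_0+\sigma R$, and $c(w)>j$ for $\sigma j\leq w<\ell_j$. This gives the stated bounds.

The function $c$ can increase only at multiples of $\sigma$, and only by $1$. So for $j\geq1$, if it reaches the value $j+1$, it equals $j$ at the $\sigma$ integers just before it first does so. Hence $\ell'$ is $\sigma$-steep.
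\end{proof}

Now consider polynomials of degree less than $h$ in $y$. We say that $f=\sum f_j(x)(y-b)^j$ \emph{vanishes on the piece $\mu$ at $(c,b)$} if $(x-c)^{\mu_j}$ divides $f_j$ for every $j$. For the triangle of size $k$ this means multiplicity at least $k$. As before, a list of pieces kills a space if, at suitable points, only zero vanishes on all of them.

\begin{lemma}\label{le:move}
If a list of pieces kills $V((\lambda-\mu)\down)$, then this list together with $\mu$ kills $V(\lambda)$. In particular, pieces which win the game from $\lambda$ kill $V(\lambda)$.
\end{lemma}

\begin{proof}
Placing $\mu$ at the origin leaves $\bigoplus y^jx^{\mu_j}\Pol_{\lambda_j-\mu_j}$. Distinct powers of a variable have non-zero Wronskian at $1$. So as $t\to0$, the substitution $x\mapsto1+tx$ carries this space to $V(\lambda-\mu)$. Likewise $y\mapsto1+ty$ carries $V(\lambda-\mu)$ to $V((\lambda-\mu)\down)$. For $t\neq0$, both substitutions take vanishing on a piece to vanishing on the same piece at another point.
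\end{proof}

\begin{corollary}\label{co:sheet}
Under the hypotheses of Proposition~\ref{pr:game}, for general $c_1,\ldots,c_g$, the list $\kk$ kills
\[
 W=\bigoplus_{j<h}y^j\prod_{i=1}^g(x-c_i)^{\nu^i_j}\,\Pol_{n_j}.
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{pr:game} and Lemma~\ref{le:move}, for general points $(c_i,b_i)$ the list $\kk$ kills the subspace $W'\subseteq V(\alpha)$ of polynomials vanishing on $\nu^i$ at $(c_i,b_i)$ for all $i$. Choose a polynomial $Q$ of degree less than $g$ with $Q(c_i)=b_i$.

The change of coordinates $y\mapsto y-Q(x)$ preserves $V(\alpha)$, since $\alpha_j-\alpha_{j+1}\geq g$. It maps $W\subseteq V(\alpha)$ into $W'$. Indeed, for $j'\leq j$, the coefficient of $(y-b_i)^{j'}$ in $(x-c_i)^{\nu^i_j}(y-Q)^j$ vanishes at $c_i$ to order at least $\nu^i_j+j-j'\geq\nu^i_{j'}$.
\end{proof}

\section{Degenerating a hyperelliptic curve}\label{sec:deg}

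\subsection{The two sheets}

Let $\ell$ be $\sigma$-steep with $R$ non-zero entries, extended by zeros. Put $h=\lceil R/2\rceil$, and for $0\leq j<h$ put
\[
 a_j=\ell_{2j},\qquad b_j=\ell_{2j+1}.
\]
Choose distinct complex numbers $c_0,\ldots,c_{\sigma-1}$ and positive real numbers $\tau_0,\ldots,\tau_{\sigma-1},\delta$. Put $v_j=h-j+\delta$, assume that no $\tau_iv_j$ is an integer, and define
\[
 \kappa_i(j)=\lfloor\tau_iv_j\rfloor,\qquad
 n_j^+=a_j+\sum_i\kappa_i(j),\qquad n_j^-=b_j-\sum_i\kappa_i(j).
\]
We obtain two spaces of functions of $(x,w)$,
\[
 W^\pm=\bigoplus_{j<h}w^j\prod_i(x-c_i)^{\mp\kappa_i(j)}\,\Pol_{n_j^\pm}.
\]

\begin{proposition}\label{pr:split}
If $\kk^+$ kills $W^+$ and $\kk^-$ kills $W^-$, then the two lists together kill $V(\ell)$.
\end{proposition}

\begin{proof}
Fix points of the $(x,w)$-plane, off the lines $x=c_i$, at which $\kk^+$ kills $W^+$ and $\kk^-$ kills $W^-$. Suppose that $V(\ell)$ is not killed. For small real $t>0$ put
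\[
 F_t(x)=\prod_i\bigl((x-c_i)^2-t^{1/\tau_i}\bigr),\qquad z=y^2-F_t(x).
\]
Outside short slits around the $c_i$, let $\sqrt{F_t}$ be the branch which tends to $\prod(x-c_i)$ as $t\to0$.

Since $\deg F_t=2\sigma$ and $\ell$ is $\sigma$-steep, the polynomials $x^iy^\epsilon z^j$ with $\epsilon\in\{0,1\}$ and $0\leq i<\ell_{2j+\epsilon}$ lie in $V(\ell)$. They form a basis, as their leading terms in $y$ show. So for $s\neq0$ every $f\in V(\ell)$ is uniquely of the form
\[
 f=\sum_{j<h}(z/s)^j(A_j+yB_j),\qquad A_j\in\Pol_{a_j},\quad B_j\in\Pol_{b_j}.
\]

\smallskip
\textsc{Step 1.} \emph{Passing to the normal bundle of $z=0$.}
Fix $t$. Send the points chosen for $\kk^-$ and for $\kk^+$ into the $(x,y)$-plane by the maps
\[
 (x,w)\mapsto\bigl(x,-\sqrt{F_t+sw}\,\bigr)\quad\text{and}\quad
 (x,w)\mapsto\bigl(x,\sqrt{F_t+stw}\,\bigr)
\]
respectively. For small $s\neq0$ these are local isomorphisms near the points. By assumption, some $f\neq0$ has the required multiplicities at all the images.

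Normalize the coefficient vector of $(A_j,B_j)_j$ and let $s\to0$ along a subsequence. We obtain polynomials $A_j,B_j$, not all zero, with the following property. If
\[
 u_j^-=A_j-B_j\sqrt{F_t},\qquad u_j^+=t^{-v_j}\bigl(A_j+B_j\sqrt{F_t}\bigr),
\]
then $\sum_jw^ju_j^\pm$ has multiplicities at least $\kk^\pm$ at the chosen points. For the plus sign we have used that $t^{-v_j}=t^{-h-\delta}\,t^j$.

\smallskip
\textsc{Step 2.} \emph{Letting the nodes form.}
Fix a small $\rho>0$. Near $c_i$, write $\varepsilon=t^{1/\tau_i}$ and
\[
 x-c_i=\tfrac12(\zeta+\varepsilon/\zeta).
\]
The annulus $\varepsilon/\rho\leq|\zeta|\leq\rho$ parametrizes the part of the curve $y^2=F_t$ lying over the region bounded by an ellipse around $c_i$. As $t\to0$, this ellipse tends to the circle of radius $\rho/2$. We let $|\zeta|>\sqrt\varepsilon$ correspond to the sheet $y=-\sqrt{F_t}$. The involution $\zeta\mapsto\varepsilon/\zeta$ exchanges the sheets.

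Multiply all the $A_j,B_j$ by one constant, so that the maximum of all the $|u_j^\pm|$ on all the ellipses is $1$. Expand $A_j+yB_j=\sum_{k\in\mathbb Z}q_k\zeta^k$ on the $i$th annulus, and put $\beta=\tau_iv_j$, so that $t^{v_j}=\varepsilon^\beta$. For $\sqrt\varepsilon<|\zeta|\leq\rho$ we have
\[
 u_j^-=\sum_k q_k\zeta^k,\qquad u_j^+=\sum_k q'_k\zeta^{-k},\qquad\text{where }q'_k=\varepsilon^{k-\beta}q_k.
\]
Cauchy's inequalities give $|q_k|\leq\rho^{-k}$ and $|q'_k|\leq\rho^k$. Therefore also
\[
 |q_k|\leq\rho^k\varepsilon^{\beta-k},\qquad|q'_k|\leq\rho^{-k}\varepsilon^{k-\beta}.
\]
Consequently, on compact subsets of $0<|\zeta|<\rho$ both series stay bounded as $t\to0$. Moreover the part of $u_j^-$ with $k<\beta$, and the part of $u_j^+$ with $k>\beta$, tend to zero there.

At infinity $u_j^\pm=O(x^{a_j-1})$, because either $b_j=0$ or $b_j+\sigma\leq a_j$. Apply the maximum principle to $u_j^\pm/(x-c_0)^{a_j}$ outside small circles around the $c_i$. It shows that the $u_j^\pm$ are locally bounded on $\CC\smallsetminus\{c_0,\ldots,c_{\sigma-1}\}$ as $t\to0$. Along a subsequence they converge locally uniformly to functions $\bar u_j^\pm$, which by the normalization are not all zero.

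Since $\zeta\to2(x-c_i)$, the function $\bar u_j^-$ vanishes at $c_i$ to order at least $\kappa_i(j)+1$, and $\bar u_j^+$ has a pole there of order at most $\kappa_i(j)$. At infinity $\bar u_j^+=O(x^{a_j-1})$. Finally, $u_j^--t^{v_j}u_j^+=-2B_j\sqrt{F_t}$ and $v_j>0$, so $\bar u_j^-=O(x^{b_j+\sigma-1})$. Hence
\[
 \sum_jw^j\bar u_j^+\in W^+,\qquad\sum_jw^j\bar u_j^-\in\prod_i(x-c_i)\cdot W^-.
\]
Both sums have the required multiplicities at the chosen points, so both are zero. This is a contradiction.
\end{proof}

\subsection{Interpolation on steep diagrams}

We now choose the speeds $\tau_i$ so that each sheet receives the wedges of Section~\ref{sec:comb}.

\begin{theorem}\label{th:steep}
Let $m\geq2$ and $K$ be integers, and put $\sigma=6K-3$. Let $\ell$ be $\sigma$-steep, with $R$ non-zero entries and sum $N$. Assume that
\[
 2m+1\leq R\leq2^{K+1},\qquad N\geq5(m+1)(\ell_0-\ell_{2m}).
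\]
Then every list $\kk$ of multiplicities at most $m$ with $|\kk|\geq N$ kills $V(\ell)$.
\end{theorem}

\begin{proof}
We have $m+1\leq h\leq2^K$ and $\sigma=2g+1$. Increase each slope $\theta_i$ in \eqref{eq:slopes} slightly, so that it becomes irrational while $\nu^i$ is unchanged. For $1\leq i\leq g$ put $\tau_i=\theta_i$ and $\tau_{g+i}=1-\theta_i$. For a small enough irrational $\delta\in(0,1/h)$, none of the products $\tau_iv_j$ with $i\geq1$ is an integer, and
\[
 \kappa_i(j)=\nu_j^i,\qquad\kappa_{g+i}(j)=h-1-j-\nu_j^i\qquad(1\leq i\leq g).
\]
Thus
\[
 n_j^+=a_j+g(h-1-j)+\kappa_0(j),\qquad n_j^-=b_j-g(h-1-j)-\kappa_0(j).
\]
The remaining parameter $\tau_0$ will lie in $(0,1/(1+\delta))$. Then $\kappa_0$ is a piece and $\kappa_0(j)\leq h-1-j$. For $j\leq h-2$, both $a_j-a_{j+1}$ and $b_j-b_{j+1}$ are at least $\sigma=2g+1$. So $n^\pm_j-n^\pm_{j+1}\geq g$, and $n^\pm_{h-1}\geq0$.

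\smallskip
\emph{Dividing the points.}
As $\tau_0$ runs through its interval, $\sum_j\kappa_0(j)$ grows from $0$ to $\binom h2$. It does so in steps of one, because $\delta$ is irrational. So $\sum n_j^-$ can be made any of $\binom h2+1$ consecutive integers in $[0,N]$, with no $\tau_0v_j$ an integer. Each point of $\kk$ contributes at most $\binom{m+1}2\leq\binom h2$ to $|\kk|$. We can therefore choose $\tau_0$, and split $\kk$ into two lists, so that
\[
 |\kk^-|=\sum_jn_j^-,\qquad|\kk^+|\geq\sum_jn_j^+.
\]

\smallskip
\emph{The second inequality in \eqref{eq:hyp}.}
Put $\alpha^\pm=n^\pm+\sum_i\nu^i$ and $\Delta=\ell_0-\ell_{2m}$. Note that $\Delta\geq2m\sigma$. On the plus sheet,
\[
 \alpha_0^+-\alpha_{m-1}^+\leq a_0-a_{m-1}+\sigma(m-1)\leq\tfrac32\Delta,
\]
while $|\kk^+|\geq\sum a_j\geq N/2\geq\frac52(m+1)\Delta$.

On the minus sheet, $b-\alpha^-=\kappa_0+\sum_{i=1}^g\kappa_{g+i}$ is non-increasing. Hence $\alpha_0^--\alpha_{m-1}^-\leq b_0-b_{m-1}\leq\Delta$. For $j\leq h-2$, steepness gives
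\[
 b_j+\sigma\geq2\sigma(h-1-j)\geq3(g+1)(h-1-j),
\]
and so
\[
 n_j^-\geq b_j-(g+1)(h-1-j)\geq\frac{2b_j-\sigma}{3}\geq\frac{b_j+a_{j+1}}3.
\]
Since $n_{h-1}^-=b_{h-1}$, summing gives $|\kk^-|\geq(N-\ell_0)/3$. Now $\ell_0=\ell_{2m}+\Delta\leq N/5+N/15$, so $|\kk^-|\geq N/5\geq(m+1)\Delta$. Thus Corollary~\ref{co:sheet} applies to $(n^+,\kk^+)$ and to $(n^-,\kk^-)$.

\smallskip
\emph{Conclusion.}
In the definition of $W^\pm$ we may replace any factor $x-c_i$ by $1-x/c_i$, which tends to $1$ as $c_i\to\infty$. When $c_0,c_{g+1},\ldots,c_{2g}$ tend to infinity, $W^-$ tends to the space of Corollary~\ref{co:sheet} for $n^-$. When $c_0,c_1,\ldots,c_g$ tend to infinity, $W^+$ tends to
\[
 G^{1-h}\bigoplus_{j<h}(Gw)^j\prod_{i=1}^g(x-c_{g+i})^{\nu^i_j}\,\Pol_{n_j^+},
 \qquad G=\prod_{i=1}^g(x-c_{g+i}).
\]
In the coordinates $(x,Gw)$, and up to the factor $G^{1-h}$, this is the space of Corollary~\ref{co:sheet} for $n^+$.

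So each of the statements ``$\kk^-$ kills $W^-$'' and ``$\kk^+$ kills $W^+$'' holds for some $(c_0,\ldots,c_{2g})$. Both are Zariski open conditions, so they hold simultaneously for a general choice. Proposition~\ref{pr:split} finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

By the classical case we may assume that $r\geq10$ and $m=m_{10}\geq2$. On the blow-up of the first nine points, put
\[
 D=dH-\sum_{i=1}^9m_iE_i,\qquad\Gamma=3H-\sum_{i=1}^9E_i,\qquad\gamma=D\cdot\Gamma,
\]
so that $N=\chi(D)=1+(D^2+\gamma)/2$. Standardness says that $D-m_9\Gamma$ is a non-negative integral combination of the classes
\[
 H,\quad H-E_1,\quad2H-E_1-E_2,\quad3H-E_1-\cdots-E_s\quad(3\leq s\leq8).
\]
These classes and $\Gamma$ are nef whenever the nine points are distinct points of a smooth cubic. Each listed class has degree at most $3$ and meets $\Gamma$ positively. Hence $D$ is nef, $d\leq3m_9+3\gamma$, and $D^2\geq2m_9\gamma$.

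If $\gamma=0$, then $D=m_9\Gamma$. For general points this class contains a single curve, so $\LL$ is empty and non-special. From now on $\gamma\geq1$, and therefore
\begin{equation}\label{eq:N}
 N\geq1+m_9\gamma\geq m_9+\gamma\geq d/3.
\end{equation}

We first replace the nine points by a diagram.

\begin{lemma}\label{le:nine}
Suppose that $N\geq B$. There is a non-increasing sequence $\ell$ of non-negative integers with sum $N$ and at most $16(m+1)$ non-zero entries, such that
\[
 \ell_0-\ell_{2m}\leq\frac N{16(m+1)},\qquad\ell_{2m}\geq\frac{\ell_0}2,
\]
and such that $\LL_d(m_1,\ldots,m_9,\kk)$ is empty for every list $\kk$ of multiplicities at most $m$ which kills $V(\ell)$.
\end{lemma}

\begin{proof}
Put $a=d-m_1$, so that $a\geq m_2+m_3\geq2m$. Note that $N\geq4000(m+1)^2$. By semicontinuity we may put the nine points in special position.

\smallskip
\textsc{Case 1:} $a<16(m+1)$.
Put $p_1$ at the point at infinity of the $y$-axis. The polynomials of degree at most $d$ with multiplicity at least $m_1$ there form $V(d+1,d,\ldots,m_1+1)$. This position has $a+1$ rows and spread $a$. Play the triangles of sizes $m_2,\ldots,m_9\leq a$, and call the result $\ell$.

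The difference of two non-increasing sequences of spread at most $a$ again has spread at most $a$. So $\ell$ has sum $N$ and spread at most $a$. Moreover $\ell_0\geq N/(16(m+1))>2a$, so all $a+1\geq2m+1$ entries are positive. The two inequalities follow, and Lemma~\ref{le:move} gives the last assertion.

\smallskip
\textsc{Case 2:} $a\geq16(m+1)$.
Since $\binom{d+2}2\geq N$, we also have $d\geq24(m+1)$. Put
\[
 Y=\min\{\lfloor d/3\rfloor,\lfloor a/2\rfloor\},\qquad q=\left\lfloor\frac Y{8(m+1)}\right\rfloor\geq1,
\]
so that $8(m+1)q\leq Y<16(m+1)q$.

Choose the nine points on a smooth cubic, whose proper transform we also call $\Gamma$. Take them very general subject to the condition that $\mathcal O_\Gamma(\Gamma)$ has order exactly $q$. The blow-up is a Halphen surface: $|q\Gamma|$ is a pencil whose general member $F$ is a smooth connected curve of genus one \cite[Proposition~2.2]{CD}. By the choice of the points, the only classes that restrict trivially to $\Gamma$ are multiples of $\Gamma$. So there are no $(-2)$-curves. As the anticanonical class $\Gamma$ is nef, every irreducible curve of negative self-intersection is a $(-1)$-curve.

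Put $\varphi(j)=h^0(D-j\Gamma)$. Restriction to $\Gamma$ gives $\varphi(j)-\varphi(j+1)\leq\gamma$ for all $j$. For $j>Y$, the class $D-j\Gamma$ is negative on one of the nef classes $H$ and $H-E_1$, so $\varphi(j)=0$. On the other hand, $Y\geq m_3$ and $d-3Y\geq\max\{0,m_1-Y\}$. So the line $\overline{p_1p_2}$ taken $d-3Y$ times shows that $\varphi(Y)>0$.

Let $0\leq j\leq Y$, so that $D-j\Gamma$ is effective. For a $(-1)$-curve $E$ put $t_E=\max\{j-D\cdot E,0\}$. The sum of two distinct $(-1)$-curves which meet is nef. It follows that the curves $E$ with $t_E>0$ are disjoint, and that
\[
 D_j=D-j\Gamma-\sum_Et_EE
\]
has the same sections as $D-j\Gamma$ and is orthogonal to these curves. It also follows that $D_j$ is nef: a $(-1)$-curve $E'$ with $D_j\cdot E'<0$ would meet one of these curves $E$, and then $D_j\cdot(E+E')<0$.

The function
\[
 \gamma(j)=D_j\cdot\Gamma=\gamma-\sum_E\max\{j-D\cdot E,0\}
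\]
is concave, with $\gamma(0)=\gamma$ and $\gamma(Y)\geq0$. Hence $\gamma(j)\geq\gamma(1-j/Y)$. For $j<Y$ the class $D_j+\Gamma$ is therefore nef and big. Kawamata--Viehweg vanishing and Riemann--Roch give
\[
 \varphi(j)=\chi(D_j)=N-j\gamma+\sum_E\binom{t_E}2\qquad(0\leq j<Y).
\]
Taking differences,
\begin{equation}\label{eq:diff}
 \varphi(j)-\varphi(j+1)=\gamma(j)\geq\gamma\,(1-j/Y)\qquad(0\leq j\leq Y-2).
\end{equation}
Summing these inequalities gives $N=\varphi(0)\geq\gamma Y/2$.

Now apply Lemma~\ref{le:slide}(1) to $H^0(D)$ and the curve $F$, and then Lemma~\ref{le:slide}(2). We get $H^0(D)\rightsquigarrow V(\ell)$, where $\ell$ is the rearrangement of the numbers $\varphi(iq)-\varphi((i+1)q)$, $i\geq0$. At most $\lfloor Y/q\rfloor+1\leq16(m+1)$ of them are non-zero, and all are at most $q\gamma$. By \eqref{eq:diff}, those with $i\leq2m$ are at least
\[
 q\gamma\Bigl(1-\frac{(2m+1)q}Y\Bigr)\geq\frac34\,q\gamma.
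\]
So $\ell_{2m}\geq\ell_0/2$, and
\[
 \ell_0-\ell_{2m}\leq\frac{(2m+1)q^2\gamma}{Y}\leq\frac{2(2m+1)q^2N}{Y^2}\leq\frac N{16(m+1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(a) Put $K=\lfloor\log_2m\rfloor+4$ and $\sigma=6K-3$. Then $2^{K+1}\geq16(m+1)$ and $\sigma<6\log_2(16m)$, so
\[
 N\geq B\geq133\,\sigma(m+1)^2.
\]
Take $\ell$ from Lemma~\ref{le:nine}, and let $\ell'$ be the $\sigma$-steep sequence given by Lemma~\ref{le:slide}(3). It has sum $N$ and at most $2^{K+1}$ non-zero entries. It has at least $2m+1$ of them, because
\[
 \ell'_{2m}\geq\frac N{32(m+1)}-2m\sigma>0.
\]
Moreover $\ell'_0-\ell'_{2m}\leq\ell_0-\ell_{2m}+18\sigma(m+1)$, so
\[
 5(m+1)(\ell'_0-\ell'_{2m})\leq\Bigl(\frac5{16}+\frac{90}{133}\Bigr)N<N.
\]

Let $\kk$ consist of $m_{10},\ldots,m_r$ and $\max\{N-T,0\}$ additional simple points. By Theorem~\ref{th:steep}, $\kk$ kills $V(\ell')$, and hence $V(\ell)$. So $\LL_d(m_1,\ldots,m_9,\kk)$ is empty. Each additional point imposes at most one condition, so $\dim\LL\leq\max\{N-T,0\}-1$. The opposite inequality always holds.

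(b) By \eqref{eq:N}, this case is contained in (a).

(c) By (a) we may assume that $N<B$, and then $\gamma<B$ by \eqref{eq:N}. Replacing $D$ by $D+j\Gamma$ keeps the system standard, leaves $m_{10},\ldots,m_r$ unchanged, and replaces $N$ by $N+j\gamma$. Choose $j>0$ with $B\leq N+j\gamma<2B\leq T$. By (a) the new system is empty. Since $\Gamma$ is effective, $\LL$ is empty too.

Finally, a special standard system with $m_i\leq M$ for $i\geq10$ must have $d<3B$ and $r<2B+9$. There are only finitely many such systems.
\end{proof}

\end{document}
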